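\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\fBR}{\widetilde{\mathit{BR}}}
\newcommand{\uff}{\tilde{u}^F}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator*{\argmax}{argmax}

\begin{document}

\title{\bf Deceiving a Stackelberg Leader with Partial Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A follower who misreports his payoffs in a Stackelberg game can change the strategy to which the leader commits. Birmpas et al.\ (2020) determined the exact reach of this manipulation: a strategy profile can be turned into a strong Stackelberg equilibrium if and only if it gives the leader at least her maximin utility, and suitable fake payoffs can be found in polynomial time. Their proof rests on a local analysis of the optimum of an auxiliary linear program. In this paper, we give a short proof by an explicit formula. The follower sorts the columns of the leader's payoff matrix, weights them by a minimax strategy, and builds his report from their partial sums. We also show that the companion theorem on inducing a unique equilibrium follows from this one by perturbing the leader's matrix.
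\end{abstract}

\section{Introduction}
In a {\em Stackelberg game}, a leader announces a mixed strategy and a follower replies with a best response. A leader who knows both payoff matrices can find her best commitment, and with it a strong Stackelberg equilibrium (SSE), by linear programming \citep{CS06}. A leader who knows only her own matrix can try to learn what she needs by interacting with the follower \citep{LCM09,PSTZ19}. This exposes her to deception: the follower may consistently behave as a player with other payoffs would, and so steer her to an outcome that he prefers \citep{GXGTRW19}.

Which outcomes can he reach in this way? The leader can always secure her maximin utility, so he cannot reach any outcome that gives her less. The main theorem of \citet{BGHMRV20} says that there is no other obstacle, and that the fake payoffs can be computed efficiently. The difficulty is that the follower cannot just threaten to punish every deviation from his target. All of his responses have to be explained by a single payoff matrix.

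The proof of \citet{BGHMRV20} is the only one we know of.\footnote{Our description of that paper, and the statement numbers we quote, refer to its arXiv version.} After setting aside two special cases, it solves a maximin problem on a part of the leader's simplex, with the target response removed. Three lemmas, proved by continuity and concavity arguments, describe the value and the solution of this problem (Lemmas 3.2, 4.6 and 4.7). Farkas' Lemma is then applied to the constraints that are tight at the solution (Lemma 4.8). The resulting multipliers give the parameters of a modified zero-sum matrix, whose correctness takes a further argument.

\subsection*{Our Contribution}
We prove the same theorem, for all games and including the running time, with a different fake matrix that can be written down and checked directly. We use only von Neumann's minimax theorem, applied once to the leader's own matrix, and the polynomial-time solvability of linear programs. The restricted problem, its local analysis and the two special cases are no longer needed.

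The idea is to place the follower's responses on a cycle, so that whenever a response would give the leader more than the target does, the follower prefers the preceding one. Partial sums of the leader's payoffs have this property along a path, and weighting the terms by a minimax strategy lets the path close up. This works for any order of the responses. We use the freedom to sort them, which makes the partial sums peak at the target.

The second theorem of \citet{BGHMRV20} says that, under a non-degeneracy assumption, a near-optimal outcome can be made the {\em unique} SSE. They prove it with a second construction. We deduce it from the first theorem.

\subsection*{Other Related Work}
Deception by imitation was studied for a finite set of fake types by \citet{GXGTRW19}, and in security games by \citet{GGTAW19} and \citet{NX19}. \citet{CDL22} treat extensive-form games. \citet{CDGL23} consider a follower who must learn the leader's payoffs. They invoke the theorem of \citet{BGHMRV20} on a surrogate leader matrix, as we also do, for another purpose, in Section~\ref{sec:strong}.

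The ingredients of our construction have precedents. \citet{BGHMRV20} make the target response lose to one fixed rival whenever it gives the leader too much; we apply this device to every response. Payoffs for ordered alternatives that are built by summing consecutive differences are familiar from information elicitation; see \citet{LS09}. Looking at the extreme partial sum of a cyclic sequence is the standard argument for the cycle lemma of \citet{DM47}. We use no result from these papers.

\section{Preliminaries}\label{sec:prelim}
We keep the notation of \citet{BGHMRV20}. A game is a pair of matrices $u^L,u^F\in\mathbb{R}^{m\times n}$, holding the payoffs of the leader (she), who chooses a row, and of the follower (he), who chooses a column. The leader's mixed strategies form the probability simplex $\Delta^{m-1}\subseteq\mathbb{R}^m$. For any $m\times n$ matrix $u$ we write $u(\yy,\ell)=\sum_{i\in[m]}y_i\,u(i,\ell)$. A {\em profile} is a pair $(\xx,j)\in\Delta^{m-1}\times[n]$. In statements about running time, all inputs are rational and encoded in binary.

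\paragraph{Inducible Strategy Profiles.}
The follower reports a matrix $\uff\in\mathbb{R}^{m\times n}$ in place of $u^F$. His best responses to $\yy$ then appear to be $\fBR(\yy)=\argmax_{\ell\in[n]}\uff(\yy,\ell)$.

\begin{definition}[SSE]\label{def:sse}
An SSE of $(u^L,\uff)$ is a profile $(\xx,j)$ such that $j\in\fBR(\xx)$, and $u^L(\yy,\ell)\le u^L(\xx,j)$ for all $\yy\in\Delta^{m-1}$ and $\ell\in\fBR(\yy)$.
\end{definition}

\begin{definition}[Inducibility]
The matrix $\uff$ {\em induces} every SSE of $(u^L,\uff)$; if there is only one, then $\uff$ {\em strongly induces} it. A profile that some matrix induces is {\em payoff-inducible}. The {\em optimal inducible utility} is the supremum of $u^F(\xx,j)$ over such profiles.
\end{definition}

\paragraph{Minimax Strategies.}
The leader's {\em maximin utility} is
\[
M=\max_{\yy\in\Delta^{m-1}}\ \min_{\ell\in[n]}u^L(\yy,\ell).
\]

\begin{theorem}[Minimax theorem \citep{vN28}]\label{thm:minimax}
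There is a probability vector $\qq\in\Delta^{n-1}$ such that $\sum_{k\in[n]}q_k\,u^L(\yy,k)\le M$ for all $\yy\in\Delta^{m-1}$.
\end{theorem}

Both $M$ and $\qq$ are found by minimizing $\mu$ subject to $\qq\in\Delta^{n-1}$ and $\sum_k q_k\,u^L(i,k)\le\mu$ for all $i\in[m]$. This is a linear program (LP), so it can be solved in polynomial time \citep{K79}.

\section{Payoff Inducibility}\label{sec:payoff}
This section contains the new proof of the characterization.

\begin{theorem}[{\citealp[Theorem 4.1]{BGHMRV20}}]\label{thm:main}
The payoff-inducible profiles are exactly the profiles $(\xx,j)$ with $u^L(\xx,j)\ge M$. Given such a profile, one can compute a matrix that induces it in polynomial time.
\end{theorem}

\begin{proof}
Suppose that $\uff$ induces $(\xx,j)$. Taking a maximin strategy $\yy$ and any $\ell\in\fBR(\yy)$, we get $u^L(\xx,j)\ge u^L(\yy,\ell)\ge M$.

Conversely, let $u^L(\xx,j)\ge M$. Subtracting a constant from all entries of $u^L$ lowers $M$ by that constant and changes no SSE. After doing so and relabeling the columns, we may assume that
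\begin{equation}\label{eq:normal}
u^L(\xx,j)=0\ge M
\qquad\text{and}\qquad
u^L(\xx,1)\le\dots\le u^L(\xx,n).
\end{equation}
Take $\qq$ from Theorem~\ref{thm:minimax} and form the partial sums
\[
s_\ell(\yy)=-\sum_{k=1}^{\ell}q_k\,u^L(\yy,k),\qquad \ell=0,\dots,n.
\]
By the choice of $\qq$, we have $s_n(\yy)\ge 0$ for all $\yy\in\Delta^{m-1}$. The follower reports
\begin{equation}\label{eq:fake}
\uff(\yy,\ell)=
\begin{cases}
s_\ell(\yy) & \text{if } q_\ell>0,\\
s_\ell(\yy)-u^L(\yy,\ell)-|u^L(\xx,\ell)| & \text{if } q_\ell=0.
\end{cases}
\end{equation}
These functions are affine in $\yy$, so they are given by the matrix of their values at the pure strategies. Once $\qq$ is known, \eqref{eq:fake} yields that matrix in polynomial time. We check the two conditions of Definition~\ref{def:sse}.

\begin{enumerate}
\item[i.] {\em The response $j$ belongs to $\fBR(\xx)$.}
By \eqref{eq:normal}, the term $-q_k\,u^L(\xx,k)$ is non-negative for $k\le j$ and non-positive for $k>j$. So the sums $s_\ell(\xx)$ peak at $\ell=j$, and for every $\ell\in[n]$,
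\[
\uff(\xx,\ell)\le s_\ell(\xx)\le s_j(\xx)=\uff(\xx,j).
\]

\item[ii.] {\em If $u^L(\yy,\ell)>0$, then $\ell\notin\fBR(\yy)$.}
Let $p$ be the last index before $\ell$ with $q_p>0$, so that $s_{\ell-1}(\yy)=s_p(\yy)$. If there is none, let $p$ be the last index in $[n]$ with $q_p>0$, so that $s_{\ell-1}(\yy)=0\le s_n(\yy)=s_p(\yy)$. Since $u^L(\yy,\ell)>0$, either line of \eqref{eq:fake} gives the strict inequality in
\[
\uff(\yy,\ell)<s_{\ell-1}(\yy)\le s_p(\yy)=\uff(\yy,p).
\]
\end{enumerate}
As $u^L(\xx,j)=0$, these two facts say that $(\xx,j)$ is an SSE of $(u^L,\uff)$.
\end{proof}

As in \citep{BGHMRV20}, the characterization solves the follower's optimization problem.

\begin{corollary}\label{cor:opt}
A payoff-inducible profile that attains the optimal inducible utility, and a matrix that induces it, can be computed in polynomial time.
\end{corollary}

\begin{proof}
For each $j\in[n]$, maximize $u^F(\xx,j)$ subject to $\xx\in\Delta^{m-1}$ and $u^L(\xx,j)\ge M$. Each of these LPs is bounded, and a maximin strategy is feasible for it. Apply Theorem~\ref{thm:main} to the best of the $n$ solutions.
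\end{proof}

We illustrate \eqref{eq:fake} on an instance that falls in the hard case of the original proof.

\begin{example}
Let $u^L$ be the matrix below, taken from \citep[Example 3.3]{BGHMRV20}, and let the target be $\xx=(\frac12,\frac12,0)$ and $j=1$. Here $u^L(\xx,1)=M=\frac12$ and $\qq=(\frac12,\frac14,\frac14)$. Sorting the columns by their value at $\xx$ puts them in the order $2,1,3$. We subtract $\frac12$ from every entry and take the partial sums in this order. With the original column labels, the result is the matrix $\uff$ on the right:
\[
u^L=\begin{pmatrix*}[r]0&1&1\\ 1&-1/2&1/2\\ 1&1/2&-1/2\end{pmatrix*},
\qquad
\uff=\frac18\begin{pmatrix*}[r]1&-1&0\\ 0&2&0\\ -2&0&0\end{pmatrix*}.
\]
We have $\fBR(\xx)=\{1,2\}$. A response that gives the leader more than $\frac12$ loses to its predecessor on the cycle: $3$ loses to $1$, $1$ loses to $2$, and $2$ loses to $3$.
\hfill$\qed$
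\end{example}

\section{Robustness with Respect to Equilibrium Selection}\label{sec:strong}
The game built in Section~\ref{sec:payoff} may have SSEs other than the target. \citet{BGHMRV20} showed that the follower can exclude them at an arbitrarily small cost, provided that every column of $u^L$ has a unique largest entry. (In their terms, $u^L$ is not {\em max-degenerate}.) They also showed that neither the assumption nor the cost can be dropped.

\begin{theorem}[{\citealp[Theorem 5.4]{BGHMRV20}}]\label{thm:strong}
Suppose that every column of $u^L$ has a unique largest entry, and let $\varepsilon>0$. In time polynomial in the size of the game and in $\log(1/\varepsilon)$, one can compute a profile $(\xx,j)$ for which $u^F(\xx,j)$ is within $\varepsilon$ of the optimal inducible utility, and a matrix that strongly induces it.
\end{theorem}

We keep two ideas from their proof. The target will be a vertex of a level set
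\[
P_j(v)=\{\yy\in\Delta^{m-1}:u^L(\yy,j)=v\},
\]
and it will be told apart from the other points of this set by its support. The difference is that we perturb the {\em leader's} matrix, so that Theorem~\ref{thm:main} supplies the fake payoffs.

\begin{lemma}\label{lmm:vertex}
If $v>M$ and $\xx$ is a vertex of $P_j(v)$, then a matrix that strongly induces $(\xx,j)$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Obtain $\hat u^L$ from $u^L$ by adding $v-M>0$ to all entries, except the entries $(i,j)$ with $x_i>0$. The maximin utility of $\hat u^L$ is at most $v=\hat u^L(\xx,j)$. Theorem~\ref{thm:main} therefore gives, in polynomial time, a matrix $\uff$ such that $(\xx,j)$ is an SSE of $(\hat u^L,\uff)$. Thus $j\in\fBR(\xx)$, and
\[
u^L(\yy,\ell)\le\hat u^L(\yy,\ell)\le v=u^L(\xx,j)
\qquad\text{whenever }\ell\in\fBR(\yy).
\]
So $(\xx,j)$ is also an SSE of $(u^L,\uff)$, and every SSE $(\yy,\ell)$ of this game makes both inequalities tight. This forces $\ell=j$, $\yy\in P_j(v)$, and $y_i=0$ whenever $x_i=0$. Hence both points $\xx\pm t(\yy-\xx)$ lie in $P_j(v)$ for small $t>0$. Since $\xx$ is a vertex, $\yy=\xx$.
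\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Compute an optimal profile $(\xx^*,j)$ by Corollary~\ref{cor:opt}. By assumption, $u^L(\cdot,j)$ has a unique maximizer $\ee$ in $\Delta^{m-1}$, which is a pure strategy. If $\xx^*=\ee$, then the matrix with ones in column $j$ and zeros elsewhere strongly induces $(\xx^*,j)$.

Otherwise, let $\eta$ be the first of $1,\frac12,\frac14,\dots$ such that $\eta\,|u^F(\ee,j)-u^F(\xx^*,j)|\le\varepsilon$. The point $\zz=(1-\eta)\xx^*+\eta\ee$ satisfies
\[
v:=u^L(\zz,j)>u^L(\xx^*,j)\ge M
\qquad\text{and}\qquad
u^F(\zz,j)\ge u^F(\xx^*,j)-\varepsilon.
\]
Let $\xx$ be a vertex of $P_j(v)$ that maximizes $u^F(\cdot,j)$. Then $u^F(\xx,j)\ge u^F(\zz,j)$, and Lemma~\ref{lmm:vertex} gives a matrix that strongly induces $(\xx,j)$.

The bit length of $\eta$ is polynomial in the size of the game and in $\log(1/\varepsilon)$. The polytope $P_j(v)$ is defined by two equations and non-negativity, so its vertices have at most two non-zero coordinates, and $\xx$ can be found by enumeration. This gives the stated running time.
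\end{proof}

\section{Directions for Future Work}
The only LP in the proof of Theorem~\ref{thm:main} is the one that finds $\qq$, and its solution does not depend on the target. Each target then costs one sort and $O(mn)$ arithmetic operations. Given the promise that $u^L(\xx,j)\ge M$, can an inducing matrix be found without solving this LP, say in strongly polynomial time? It would also be worth knowing whether partial sums can shorten the analysis of \citet{CDGL23}, where the follower does not know $u^L$ and so cannot compute $\qq$ directly.

\end{document}
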